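\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem*{main}{Theorem (H\"ohn)}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\TP}{\widetilde{\mathbf{CP}}}
\newcommand{\OSU}{\Omega^{SU}}
\newcommand{\ph}{\varphi_{ell}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}

\title{Elliptic genera, circle actions and division points:\\
a short proof of H\"ohn's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

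This note concerns the main theorem of G.~H\"ohn's thesis \cite{Ho}, which
describes the kernels of the complex elliptic genera in terms of circle actions
and projective bundles. We give a short, self-contained proof of all four of its
parts.

The pattern comes from spin manifolds. Rationally, the kernel of the elliptic
genus of level $2$ is generated by the projectivizations of complex vector bundles
of even rank \cite{Oc}, and the kernel of $\hat A$ by the connected spin manifolds
with a non-trivial circle action \cite{AH}. We first set up the complex analogue.

Let $\Omega=\Omega^U_*\otimes\C$, graded by complex dimension, and let
$\OSU=\Omega^{SU}_*\otimes\C\subset\Omega$. Throughout, $N\ge2$. An
\emph{$N$-manifold} is a closed stably complex manifold ($U$-manifold) whose first
Chern class is divisible by $N$. The classifying space for the cobordism ring
$\Omega^{U,N}_*$ of such manifolds fibres over $BU$ with the rationally trivial
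fibre $K(\Z/N,1)$, so we identify $\Omega^{U,N}_*\otimes\C$ with $\Omega$.

\medskip\noindent\textbf{The genera.}
A Laurent series $\psi(x)=1/x+O(1)$ defines a genus $\varphi_\psi$ with
characteristic series $Q(x)=x\psi(x)$. (In \cite{Ho}, $\psi$ is written $1/f$.)
Kernels of $\C$-valued genera are taken in each degree separately. Let
$R=\C[A,B,C,D]$ with weights $1,2,3,4$. The \emph{universal elliptic genus}
$\ph\colon\Omega\to R$ belongs to the series $\psi$ for which $h=-\psi'/\psi$
solves
\begin{equation}\tag{$*$}\label{ode}
(h')^2=S(h),\qquad
S(y)=\bigl(y+\tfrac A2\bigr)^4-\tfrac B4\bigl(y+\tfrac A2\bigr)^2
+4C\bigl(y+\tfrac A2\bigr)+\tfrac{B^2}{64}-2D .
\end{equation}

For a lattice $L\subset\C$ and a point $z\ne0$ of $\C/L$ with $Nz=0$, let
$\psi_{L,z}=1/x+O(1)$ be the $N$-th root of the elliptic function with divisor
$N(z)-N(0)$. If $z$ has order $n$, this gives Hirzebruch's elliptic genus of
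level $n$. Each $\psi_{L,z}$ solves \eqref{ode} at one point $(A,B,C,D)$. The
closure of these points in the weighted projective space $\CP^{1,2,3,4}$ is the
curve $C_N$, the union of the images of the modular curves $X_1(n)$ for $n\mid N$,
$n>1$. We write $I(C_N)\subset R$ for its ideal and $\tilde\varphi_N$ for $\ph$
reduced modulo $I(C_N)$.

For $0<k<N$ the function $\psi_k(x)=e^{-kx/N}/(1-e^{-x})$ gives the genus
$\chi(X,K^{k/N})$ and solves \eqref{ode} at $(1-2k/N,\,2,\,0,\,0)$. Reducing $\ph$
modulo the ideal of these points of $\CP^{1,2,3,4}$ gives $\tilde A_N$. So a
homogeneous class lies in $\ker\tilde A_N$ exactly when all $\varphi_{\psi_k}$
vanish on it.

\medskip\noindent\textbf{The ideals.}
Circle actions on $X$ are required to preserve the complex structure on the stable
tangent bundle $T=TX\oplus\R^l$, acting trivially on $\R^l$. Let $\sigma(p)$ be
the sum of the weights of $T$ at a fixed point $p$. An action on a connected
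$N$-manifold has \emph{type} $t$ if $\sigma(p)\equiv t \pmod N$ for all $p$. On an
$SU$-manifold we ask for $\sigma(p)=t\in\Z$. (If there are no fixed points, then
$[X]=0$ in $\Omega$ and the type plays no role.) The connected $N$-manifolds with
an effective action generate the ideal $I^N\subset\Omega$, and those with an
effective action of type $t$ generate $I^{N,t}$. The ideals
$I^{SU},I^{SU,t}\subset\OSU$ are defined likewise.

Let $E$, $F$ be complex vector bundles of ranks $p$, $q$ over a closed
$U$-manifold $M$, and let $H$ be the dual of the tautological line bundle on
$\CP(E\oplus\bar F)$. The \emph{twisted projective bundle} $\TP(E\oplus F)$ is
this manifold with the $U$-structure
\[
T=(H\otimes E)\oplus(\bar H\otimes F)\oplus TM .
\]
Over a point it is called $\TP_{p,q}$. The twisted projective bundles that are
$N$-manifolds and have $N\mid p-q$ generate $J^N\subset\Omega$. Those with $c_1=0$
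and $p=q$ generate $J^{SU}\subset\OSU$.

\begin{main}
For all $N\ge2$ and all integers $t\neq0$:
\begin{enumerate}
\item[(1)] $\ker\ph|_{\OSU}=J^{SU}=I^{SU,t}$;
\item[(2)] $\ker\hat A|_{\OSU}=I^{SU}$;
\item[(3)] $\ker\tilde\varphi_N=J^N=I^{N,1}$;
\item[(4)] $\ker\tilde A_N=I^N$.
\end{enumerate}
\end{main}

In \cite{Ho} the vanishing of these genera on manifolds with circle actions is
quoted from Hirzebruch \cite{Hi}, Hattori \cite{Ha} and Krichever \cite{K1}. The
central step towards (1) and (3) is Satz 2.3.5, which says that two equations for
$C_N$ generate a radical ideal. Its proof uses Jung's results \cite{Ju} on a plane
projection of $C_N$, primary decomposition, and a comparison of multiplicities
under elimination, where $N^2-1$ appears as the degree of a resultant. A further
calculation converts the two equations into manifolds. Later Totaro \cite{To}
sharpened the statement about $J^{SU}$ to one about flops. Netay \cite{Ne} and
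Bunkova \cite{Bu} characterized the level $N$ functions pointwise by a functional
equation. We know of no other proof of the whole theorem.

The present proof differs in three places.
\begin{itemize}
\item The ideal $I(C_N)$ is found by a count. Modulo the genera of $\CP_{N-1}$ and
$\TP_{N+1,1}$, the ring $R$ is spanned over $\C[g_2,g_3]$ by $N^2-1$ elements, and
each elliptic curve has $N^2-1$ non-zero $N$-division points. This replaces the
central step, Jung's results and the conversion of the equations.
\item A single family of bundles supplies the generators in all dimensions $\ge5$.
In dimension $4$, where \cite{Ho} uses equivariant bordism, we take the quadric.
H\"ohn mentions it as a candidate but leaves open whether a circle action preserves
a suitable $SU$-structure on it.
\item One localization argument gives all the vanishing theorems. Its method is
not new: it is that of Bott--Taubes \cite{BT}, Hirzebruch \cite{Hi} and Krichever
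\cite{K2}, written in ordinary equivariant cohomology as in \cite{Ro}. A reader who
accepts these theorems, as \cite{Ho} does, can skip their proof in
Section~\ref{s:van}.
\end{itemize}
From \cite{Ho} we keep the plan of building a basis sequence adapted to the ideals,
the manifolds $W_1$, $W_2$, $W_3$, $\CP_{N-1}$ and $\TP_{N+1,1}$, and the idea of
reaching (1) by taking $N$ large. No result of \cite{Ho} is used.

\section{$N$-manifolds with circle actions}

\subsection{Weights and twisted projective bundles}

We record a congruence for weights and two formulas for twisted projective bundles.

\begin{lemma}\label{l:cong}
Let $S^1$ act on an $N$-manifold $X$ and let $m\ge1$. If two $S^1$-fixed points
$p$, $p'$ lie in the same component of $X^{\Z/m}$, then
$\sigma(p)\equiv\sigma(p')\pmod{mN}$.
\end{lemma}

\begin{proof}
A path from $p$ to $p'$ in $X^{\Z/m}$ sweeps out an equivariant map $S^2\to X$,
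where the circle rotates $S^2$ with speed $m$. The pull-back of $\det T$ has
weights $\sigma(p)$ and $\sigma(p')$ at the poles, so its degree is
$\pm(\sigma(p)-\sigma(p'))/m$. This degree is divisible by $N$, because $c_1(X)$ is.
\end{proof}

Now consider $\pi\colon\TP(E\oplus F)\to M$. Put $x=c_1(H)$, and let $e_i$, $f_j$
be the Chern roots of $E$, $F$. The Chern roots of $T$ are $x+e_i$, $-x+f_j$ and
those of $M$. The orientation is $(-1)^q$ times that of $\CP(E\oplus\bar F)$, so
the usual formula for integration over the fibre reads
\begin{equation}\label{push}
\pi_*G(x)=\res_{x=0}\frac{G(x)}{\prod_i(x+e_i)\prod_j(-x+f_j)} .
\end{equation}
Here $G$ is a power series with coefficients in $H^*(M;\C)$, and the fraction is
first expanded in the nilpotent classes $e_i$, $f_j$. In particular,
\begin{equation}\label{genus}
\varphi_\psi\bigl(\TP(E\oplus F)\bigr)
=\int_M Q(TM)\,\res_{x=0}\prod_i\psi(x+e_i)\prod_j\psi(-x+f_j).
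\end{equation}

Suppose that $E$ is a sum of line bundles. Let $S^1$ act on them with weights
$a_1,\dots,a_p$, and trivially on $F$ and $M$. The induced action on
$\TP(E\oplus F)$ preserves the $U$-structure. At a fixed point where the
tautological line has weight $w$, the weights of $T$ are the $a_i-w$, then $q$
copies of $w$, and zeros. Hence
\begin{equation}\label{type}
\sigma=a_1+\dots+a_p-(p-q)w .
\end{equation}
If $a_1=1$ and $w=0$ occurs, then $T$ has a weight $1$ and the action is effective.

Both $\CP_{N-1}=\TP_{N,0}$ and $\TP_{N+1,1}$ have $c_1=Nx$. Taking the weights
$(1,0,\dots,0)$, we see that
\begin{equation}\label{two}
\CP_{N-1},\ \TP_{N+1,1}\ \in\ J^N\cap I^{N,1}.
\end{equation}

\subsection{A basis sequence adapted to the ideals}

Let $s_n$ be the Milnor number, the integral of the sum of the $n$-th powers of the
Chern roots. We use the theorem of Milnor and Novikov (see \cite{St}): if $W_n$ has
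complex dimension $n$ and $s_n(W_n)\ne0$ for all $n\ge1$, and $c_1(W_n)=0$ for
$n\ge2$, then
\begin{equation}\label{poly}
\Omega=\C[W_1,W_2,W_3,\dots],\qquad \OSU=\C[W_2,W_3,\dots].
\end{equation}

Let $W_1=\CP_1$, with $s_1=2$. Let $W_2$ be a K3 surface, with $s_2=-48$ and
$\hat A=2$. Let $W_3=S^6=G_2/SU(3)$ with its invariant almost complex structure.
It has $c_1=0$ and $s_3=3c_3=6$, and every circle in $G_2$ acts effectively on it.

\begin{lemma}\label{l:four}
The quadric $V=\{z_0^2+\dots+z_5^2=0\}\subset\CP_5$ has a $U$-structure with $c_1=0$
and $s_4=-20$ which is preserved by an effective circle action. We call this
$U$-manifold $W_4$.
\end{lemma}

\begin{proof}
Let $S^1=SO(2)$ rotate the coordinates $z_0,z_1$. This action on $V$ is effective.
The $z_i$ are sections of the hyperplane bundle $H$, and $z_4,z_5$ are invariant.
For $0\le s\le1$ define equivariant bundle maps
$\delta_s\colon(H\otimes\C^6)\oplus\C^2\to H^{\otimes2}$ over $V$, with trivial
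action on $\C^2$, by
\[
\delta_s(v,c)=\sum_{i=0}^3z_iv_i+(1-s)(z_4v_4+z_5v_5)+s\,(z_4^2c_4+z_5^2c_5).
\]
Each $\delta_s$ is surjective, since the $z_i$ have no common zero. Hence
$\ker\delta_0\cong\ker\delta_1$ as $S^1$-vector bundles. By the Euler sequence,
$\ker\delta_0\cong TV\oplus\C^3$. Since $\delta_1$ does not involve $v_4,v_5$, we
have $\ker\delta_1=H\oplus H\oplus E'$ for an $S^1$-bundle $E'$.

Conjugate the complex structure on the summand $H\oplus H$. This gives an invariant
complex structure on $TV\oplus\R^6$ with the same orientation and with stable class
$4H+2\bar H-H^{\otimes2}$. With $x=c_1(H)$ we get $c_1=(4-2-2)x=0$ and
$s_4=(6-2^4)\,x^4[V]=-20$.
\end{proof}

For $n\ge5$ let $W_n=\TP(E\oplus F)$ over $\CP_{n-3}$, where $E=K\oplus\C$,
$F=\C^2$ and $K$ is the canonical bundle. The use of ranks $(2,2)$ is suggested by
Totaro's flops \cite{To}. Similar $SU$-generators occur in \cite{LP}.

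\begin{lemma}\label{l:high}
For $n\ge5$ we have $c_1(W_n)=0$ and $s_n(W_n)\neq0$, and $W_n$ has an effective
circle action of every type $t\in\Z$.
\end{lemma}

\begin{proof}
Put $\kappa=c_1(K)=-c_1(\CP_{n-3})$. The Chern roots are $x+\kappa$, $x$, $-x$, $-x$
and those of the base, so $c_1=0$. The roots of the base do not contribute to $s_n$.
The denominator in \eqref{push} is $x^3(x+\kappa)$, so
$\pi_*(x+\kappa)^n=\binom{n-1}2\kappa^{n-3}$ and $\pi_*x^n=(-\kappa)^{n-3}$. Thus
\[
s_n(W_n)=\Bigl(\tbinom{n-1}{2}-(-1)^n-2\Bigr)\,\kappa^{n-3}[\CP_{n-3}]\ne0 .
\]
By \eqref{type}, the weights $(1,t-1)$ on $E$ give an effective action of type $t$.
\end{proof}

So \eqref{poly} holds for these $W_n$. All $W_n$ with $n\ge3$ lie in $I^{SU}$ and
$I^N$. Those with $n\ge5$ also lie in $J^{SU}$, $I^{SU,t}$, $J^N$ and $I^{N,1}$.

\section{Elliptic genera and division points}

\subsection{The solutions of the differential equation}

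We check that $\ph$ is well defined and surjective, and we locate the functions
$\psi_{L,z}$ and $\psi_k$ among its specializations.

\begin{lemma}\label{l:ode}
Equation \eqref{ode} has a unique solution $\psi=1/x+O(1)$, both over $R$ and at
each point of $\C^4$. The genus $\ph\colon\Omega\to R$ is graded and surjective.
\end{lemma}

\begin{proof}
Write $S=y^4+q_1y^3+\dots+q_4$, so that $R=\C[q_1,\dots,q_4]$, and put $q_n=0$ for
$n>4$. Let $h=1/x+\sum_{n\ge1}h_nx^{n-1}$. The coefficient of $x^{n-4}$ in
\eqref{ode} expresses $(2n+2)h_n+q_n$ as a polynomial of weight $n$ in the $h_i$,
$q_i$ with $i<n$. This determines $h$, hence $\psi$, and gives the grading.

Conversely, it expresses the $q_n$ as polynomials in the $h_i$, hence in the
coefficients of $Q$. These coefficients lie in the image of $\ph$, because $x/Q(x)$
is the inverse series of $\sum_n\ph(\CP_n)x^{n+1}/(n+1)$.
\end{proof}

From now on we use the coordinates $\alpha=A/2$, $\beta=B/24$, $\gamma=C$ and
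$g_2=B^2/48-2D$, and we put $g_3=4\beta^3-g_2\beta-\gamma^2$. Then $g_2$ and $g_3$
have weights $4$ and $6$, and
\begin{equation}\label{quartic}
S(y-\alpha)=y^4-6\beta y^2+4\gamma y+g_2-3\beta^2 .
\end{equation}

For $\psi_k$, the function $y=h+\frac12-\frac kN=\frac12\coth\frac x2$ satisfies
$(y')^2=(y^2-\frac14)^2$. This gives the point named in the introduction.

The function $\psi_{L,z}$ is meromorphic on $\C$, and its poles are simple and lie
at the points of $L$. It satisfies
\begin{equation}\label{mult}
\psi(x+\omega)=\eps(\omega)\psi(x)\qquad(\omega\in L)
\end{equation}
for a character $\eps$ of $L$ with $\eps^N=1$. We have $\eps\ne1$, because no
elliptic function has just one simple pole. The classical facts about the
Weierstrass functions $\wp$, $\zeta$ used below are in \cite[Ch.~XX--XXI]{WW}.

\begin{lemma}\label{l:points}
The function $\psi_{L,z}$ solves \eqref{ode} at a point with $\beta=\wp(z)$,
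$\gamma=\wp'(z)$, $g_2=g_2(L)$ and $g_3=g_3(L)$. In particular, for fixed $L$ the
$N^2-1$ choices of $z$ give distinct points of $\C^4$.
\end{lemma}

\begin{proof}
The function $h$ is elliptic, with simple poles at $0$ and $z$ of residues $1$ and
$-1$. So there is a constant $\alpha$ such that $h+\alpha$ equals
$y=\zeta(x)-\zeta(x-z)-\zeta(z)$. Write $\wp=\wp(x)$, $\beta=\wp(z)$ and
$\gamma=\wp'(z)$. The addition formulas say that
\[
\wp'=-2y(\wp-\beta)-\gamma,\qquad y^2=\wp+\beta+\wp(x-z).
\]
Square the first and use $\wp'^2=4\wp^3-g_2\wp-g_3$ at $x$ and at $z$. This gives
\[
4y^2(\wp-\beta)+4\gamma y=4(\wp^2+\beta\wp+\beta^2)-g_2 .
\]
By the second, $y'=\wp(x-z)-\wp=y^2-\beta-2\wp$. Squaring this and inserting the
last identity gives $(y')^2=y^4-6\beta y^2+4\gamma y+g_2-3\beta^2$, as required by
\eqref{quartic}. Finally, $\wp(z)$ and $\wp'(z)$ determine $z$.
\end{proof}

\subsection{The ideal of the curve $C_N$}

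We show that $I(C_N)$ is generated by the two forms
\[
P_{N-1}=\ph(\CP_{N-1}),\qquad P_{N+1}=\ph(\TP_{N+1,1})
\]
of weights $N-1$ and $N+1$. They belong to $I(C_N)$ by the first lemma.

\begin{lemma}\label{l:bundles}
If $N\mid p-q$, then $\ph(\TP(E\oplus F))\in I(C_N)$.
\end{lemma}

\begin{proof}
Take $\psi=\psi_{L,z}$ in \eqref{genus} and expand the product in the $e_i$ and
$f_j$. Since $\eps^{p-q}=1$, each coefficient is an elliptic function of $x$. Its
only possible pole in $\C/L$ is $0$, so its residue there vanishes.
\end{proof}

\begin{lemma}\label{l:origin}
The only common zero of $P_{N-1}$, $P_{N+1}$, $g_2$, $g_3$ in $\C^4$ is the origin.
\end{lemma}

\begin{proof}
If $g_2=g_3=0$, then $\gamma^2=4\beta^3$, so $(\alpha,\beta,\gamma)=(a+b,b^2,2b^3)$
for some $a,b\in\C$. By \eqref{quartic}, $S(y)=(y+a)^3(y+a+4b)$. The solution of
\eqref{ode} is
\[
\psi(x)=e^{ax}(b+1/x),
\]
because $w=h+a=1/(x+bx^2)$ satisfies $(w')^2=w^3(w+4b)$.

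Write $\psi^N=\sum_jc_jx^j$, so that $c_{-N}=1$. Since $\psi(x)\psi(-x)=b^2-x^{-2}$,
formula \eqref{genus} gives $P_{N-1}=c_{-1}$ and $P_{N+1}=b^2c_{-1}-c_1$. At a
common zero, therefore, $c_{-1}=c_1=0$. The equation $(\psi^N)'=N(a-w)\psi^N$,
multiplied by $x+bx^2$, gives
\[
(j+N)\,c_j=\bigl(Na-(j-1)b\bigr)\,c_{j-1}+Nab\,c_{j-2}.
\]
Suppose $ab\ne0$. The case $j=1$ gives $c_0=0$. The cases $j=0,-1,\dots$ then give
$c_{-2}=c_{-3}=\dots=0$, which contradicts $c_{-N}=1$. So $a=0$ or $b=0$, and
$c_{-1}$ equals $Nb^{N-1}$ or $(Na)^{N-1}/(N-1)!$ respectively. Hence $a=b=0$.
\end{proof}

We need the weighted form of B\'ezout's theorem \cite[\S3]{Sta}: if four forms of
positive weights $d_1,\dots,d_4$ in $R$ vanish simultaneously only at the origin,
then they are a regular sequence, and the quotient of $R$ by them has dimension
$d_1d_2d_3d_4/(1\cdot2\cdot3\cdot4)$.

\begin{theorem}\label{t:curve}
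$I(C_N)=\langle P_{N-1},P_{N+1}\rangle$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:origin}, the quotient $R/\langle P_{N-1},P_{N+1},g_2,g_3\rangle$ has
dimension
\[
d=\frac{(N-1)(N+1)\cdot4\cdot6}{1\cdot2\cdot3\cdot4}=N^2-1 .
\]
Lift a homogeneous basis to forms $b_1,\dots,b_d\in R$. By induction on the weight,
every $G\in R$ can be written as
\begin{equation}\label{span}
G\equiv\sum_{i=1}^d\lambda_i(g_2,g_3)\,b_i \pmod{\langle P_{N-1},P_{N+1}\rangle}
\end{equation}
with polynomials $\lambda_i$.

Fix a lattice $L$, and let $\Sigma_L\subset\C^4$ be the set of $d$ points given by
Lemma~\ref{l:points}. On $\Sigma_L$ the forms $P_{N\pm1}$ vanish, while $g_2$ and
$g_3$ are constant. Every function on a finite set is the restriction of a
polynomial. So by \eqref{span} the $d$ functions $b_i|_{\Sigma_L}$ span the
$d$-dimensional space of all functions on $\Sigma_L$. They are therefore linearly
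independent.

If $G\in I(C_N)$, it follows that $\lambda_i(g_2(L),g_3(L))=0$ for all $i$ and $L$.
Every pair with $g_2^3\ne27g_3^2$ comes from a lattice. Hence all $\lambda_i$ are
zero, and $G\in\langle P_{N-1},P_{N+1}\rangle$.
\end{proof}

\begin{remark}
In \cite{Ho} the curve $C_N$ is first introduced by two equations $R_{N-1}$,
$R_{N+1}$ of weights $N-1$, $N+1$ that hold for all $\psi_{L,z}$, and is identified
with the curve above by quoting \cite{Ju}. Theorem~\ref{t:curve} gives this
identification too. It shows that $R_{N-1}=\mu P_{N-1}$ and
$R_{N+1}\equiv\nu P_{N+1}$ modulo $P_{N-1}$, with $\mu,\nu\in\C$. Since the two
equations cut out a curve and not a surface, $\mu\nu\ne0$. So they generate $I(C_N)$.
\end{remark}

\subsection{Vanishing in the presence of a circle action}\label{s:van}

We use the localization formula \cite{AB}. For a closed oriented $S^1$-manifold $Y$
and $\eta\in H^*_{S^1}(Y;\C)$, the integral $\int_Y\eta\in H^*_{S^1}(pt;\C)=\C[v]$
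equals $\sum_Z\int_Z\eta/e(\nu_Z)$. Here $Z$ runs over the fixed components, and
$e(\nu_Z)$ is the equivariant Euler class of the normal bundle. We apply it degree
by degree to power series in equivariant Chern classes.

Let $L\subset\C$ be a discrete subgroup, and let $\psi=1/x+O(1)$ be meromorphic on
$\C$ and holomorphic outside $L$. Assume that \eqref{mult} holds with $\eps^N=1$.
This covers $\psi_{L,z}$, and also $\psi_k$ with $L=2\pi i\Z$.

Let $X$ be a connected $N$-manifold with a circle action. By Lemma~\ref{l:cong} for
$m=1$, the action has a type $t$. On a fixed component $Z$, let $x_j$ be the Chern
roots of the weight subbundles of $T$, and let $m_j$ be their weights. Put
\[
\Phi(u)=\sum_Z\int_Z\ \prod_{m_j=0}Q(x_j)\prod_{m_j\ne0}\psi(x_j+m_ju),
\]
expanded in the $x_j$ by Taylor's formula. This is a polynomial in the derivatives
$\psi^{(i)}(m_ju)$, hence a meromorphic function of $u$. By \eqref{mult},
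$\Phi(u+\omega)=\eps(\omega)^t\,\Phi(u)$ for $\omega\in L$.

\begin{lemma}\label{l:entire}
The function $\Phi$ is entire, and $\Phi(0)=\varphi_\psi(X)$.
\end{lemma}

\begin{proof}
A pole can occur only at a point $u_0$ of finite order $m$ in $\C/L$. Put
$\omega=mu_0$, and let $Y$ be a component of $X^{\Z/m}$. Split
$T|_Y=T_0\oplus\dots\oplus T_{m-1}$ according to the characters of $\Z/m$. Then
$T_0=TY\oplus\R^l$ makes $Y$ a $U$-manifold with a circle action. Let $\xi$ denote
equivariant Chern roots, and put
\[
\eta_Y=\prod_{\xi\text{ of }T_0}Q(\xi)\ \prod_{r=1}^{m-1}\
\prod_{\xi\text{ of }T_r}\psi(\xi+ru_0).
\]
Since $ru_0\notin L$ for $0<r<m$, this is a power series in equivariant Chern
classes. Hence $\int_Y\eta_Y\in\C[[v]]$.

On a fixed component $Z\subset Y$, write $m_j=ma_j+r_j$ with $0\le r_j<m$. The
contribution of $Z$ to the localization formula for $\int_Y\eta_Y$ is
\[
\int_Z\ \prod_{m_j=0}Q(x_j)\prod_{m_j\ne0}\psi(x_j+m_jv+r_ju_0).
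\]
By \eqref{mult}, its contribution to $\Phi(u_0+v)$ is the same expression multiplied
by $\eps(\omega)^{\sum a_j}$. Now
\[
\sum_ja_j=\frac1m\Bigl(\sigma(Z)-\sum_r r\,\rk T_r\Bigr),
\]
and by Lemma~\ref{l:cong} this is the same modulo $N$ for all $Z\subset Y$. So the
Laurent series $\Phi(u_0+v)$ is a linear combination of the power series
$\int_Y\eta_Y$, and $u_0$ is not a pole.

For $u_0=0$ we have $m=1$, $Y=X$ and $\Phi(v)=\int_XQ(T)$. The constant term of this
series is $\varphi_\psi(X)$.
\end{proof}

\begin{corollary}[\cite{Hi}, \cite{Ha}, \cite{K1}]\label{c:van}
Let $X$ be a connected $N$-manifold with a non-trivial circle action of type $t$.
\begin{enumerate}
\item[(a)] If $t$ is prime to $N$, then $\ph(X)\in I(C_N)$.
\item[(b)] For every $t$, we have $\tilde A_N(X)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Take $\psi=\psi_{L,z}$. Then $|\Phi|$ is doubly periodic, so $\Phi$ is constant
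by Liouville's theorem. Since $\eps^t\ne1$, the constant is $0$.

(b) Take $\psi=\psi_k$. As $0<k<N$, the function $\psi_k$ and all its derivatives
tend to $0$ when $|\operatorname{Re}x|\to\infty$, uniformly in $\operatorname{Im}x$.
Every fixed component has a non-zero weight, so $\Phi$ tends to $0$ in the same way.
Since $|\Phi|$ has period $2\pi i$, Liouville's theorem gives $\Phi=0$.
\end{proof}

\subsection{Determination of the ideals}

We now prove the four parts of the theorem, each with an explicit list of generators.

\begin{theorem}\label{t:one}
The kernel of $\ph$ on $\Omega$ is generated by $W_5,W_6,\dots$. In $\OSU$ we have,
for $t\ne0$,
\[
J^{SU}=I^{SU,t}=\langle W_5,W_6,\dots\rangle=\ker\ph|_{\OSU}.
\]
\end{theorem}

\begin{proof}
Let $X$, of dimension $n$, be one of the manifolds generating $J^{SU}$ or $I^{SU,t}$.
Choose a prime $N>\max(n+1,|t|)$. By Lemma~\ref{l:bundles} or
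Corollary~\ref{c:van}(a), $\ph(X)\in I(C_N)$. By Theorem~\ref{t:curve}, this ideal is
zero in weights below $N-1$. Hence $\ph(X)=0$. With Lemma~\ref{l:high} this gives
\[
\langle W_5,W_6,\dots\rangle\subset J^{SU}\cap I^{SU,t},\qquad
J^{SU}+I^{SU,t}\subset\ker\ph .
\]
By Lemma~\ref{l:ode}, $\ph$ therefore induces a graded surjection
$\C[W_1,\dots,W_4]\to R$. Both rings have the same dimension in each degree, so this
map is an isomorphism. In view of \eqref{poly}, the $W_n$ with $n\ge5$ generate the
kernel both in $\Omega$ and in $\OSU$.
\end{proof}

\begin{theorem}
$J^N=I^{N,1}=\langle\CP_{N-1},\TP_{N+1,1},W_5,W_6,\dots\rangle=\ker\tilde\varphi_N$.
\end{theorem}

\begin{proof}
The listed manifolds lie in $J^N$ and $I^{N,1}$, by \eqref{two} and
Lemma~\ref{l:high}. Both ideals lie in $\ker\tilde\varphi_N$, by
Lemma~\ref{l:bundles} and Corollary~\ref{c:van}(a). By Theorem~\ref{t:curve},
$\ker\tilde\varphi_N=\ph^{-1}\langle P_{N-1},P_{N+1}\rangle$. Since $\ph$ is
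surjective, this ideal is generated by $\CP_{N-1}$, $\TP_{N+1,1}$ and $\ker\ph$.
Now apply Theorem~\ref{t:one}.
\end{proof}

\begin{theorem}
$I^{SU}=\langle W_3,W_4,\dots\rangle=\ker\hat A|_{\OSU}$.
\end{theorem}

\begin{proof}
For $N=2$, the function $\psi_1=1/(2\sinh\frac x2)$ gives $\hat A$. So
Corollary~\ref{c:van}(b) shows that
$\langle W_3,W_4,\dots\rangle\subset I^{SU}\subset\ker\hat A$. The quotient of $\OSU$
by the first ideal is $\C[W_2]$, and $\hat A(W_2^n)=2^n\neq0$.
\end{proof}

\begin{theorem}
$I^N=\langle\CP_{N-1},W_3,W_4,\dots\rangle=\ker\tilde A_N$.
\end{theorem}

\begin{proof}
Call the middle ideal $\mathfrak a$. By Corollary~\ref{c:van}(b),
$\mathfrak a\subset I^N\subset\ker\tilde A_N$.

The Chern number $c_1^{N-1}$ is non-zero on $\CP_{N-1}$. It vanishes on every
monomial in the $W_i$ that contains a factor with $i\ge2$. So $W_1^{N-1}$ has a
non-zero coefficient when $\CP_{N-1}$ is written in the $W_i$. By division with
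remainder, a homogeneous class $X\in\ker\tilde A_N$ is congruent modulo $\mathfrak a$
to a homogeneous polynomial $G(W_1,W_2)$ of degree less than $N-1$ in $W_1$.

The characteristic series of $\varphi_{\psi_k}$ is $e^{(1/2-k/N)x}$ times that of
$\hat A$. Hence $\varphi_{\psi_k}(W_1)=1-2k/N$ and $\varphi_{\psi_k}(W_2)=2$. The
polynomial $G(w,2)$ thus has the $N-1$ distinct roots $w=1-2k/N$, so it is zero. By
homogeneity $G=0$, and $X\in\mathfrak a$.
\end{proof}

\begin{thebibliography}{WW}\small

\bibitem[AB]{AB} M.~F.~Atiyah and R.~Bott, The moment map and equivariant cohomology,
\emph{Topology} 23 (1984), 1--28.

\bibitem[AH]{AH} M.~F.~Atiyah and F.~Hirzebruch, Spin-manifolds and group actions, in
\emph{Essays on Topology and Related Topics}, Springer, 1970, 18--28.

\bibitem[BT]{BT} R.~Bott and C.~Taubes, On the rigidity theorems of Witten,
\emph{J. Amer. Math. Soc.} 2 (1989), 137--186.

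\bibitem[Bu]{Bu} E.~Yu.~Bunkova, Hirzebruch functional equation: classification of
solutions, arXiv:1803.01398.

\bibitem[Ha]{Ha} A.~Hattori, Spin$^c$-structures and $S^1$-actions,
\emph{Invent. Math.} 48 (1978), 7--31.

\bibitem[Hi]{Hi} F.~Hirzebruch, Elliptic genera of level $N$ for complex manifolds, in
\emph{Differential Geometrical Methods in Theoretical Physics}, NATO ASI Ser.~C 250,
1988, 37--63.

\bibitem[H\"o]{Ho} G.~H\"ohn, \emph{Komplexe elliptische Geschlechter und
$S^1$-\"aquivariante Kobordismustheorie}, Diplomarbeit, Bonn, 1991,
arXiv:math/0405232.

\bibitem[Ju]{Ju} R.~Jung, \emph{Zolotarev-Polynome und die Modulkurve $X_1(N)$},
Diplomarbeit, Bonn, 1989.

\bibitem[K1]{K1} I.~M.~Krichever, Obstructions to the existence of $S^1$-actions.
Bordism of ramified coverings, \emph{Math. USSR-Izv.} 10 (1976), 783--797.

\bibitem[K2]{K2} I.~M.~Krichever, Generalized elliptic genera and Baker--Akhiezer
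functions, \emph{Math. Notes} 47 (1990), 132--142.

\bibitem[LP]{LP} Z.~L\"u and T.~Panov, On toric generators in the unitary and special
unitary bordism rings, arXiv:1412.5084.

\bibitem[Ne]{Ne} I.~V.~Netay, Hirzebruch functional equations and complex Krichever
genera, arXiv:1610.04654.

\bibitem[Oc]{Oc} S.~Ochanine, Sur les genres multiplicatifs d\'efinis par des
int\'egrales elliptiques, \emph{Topology} 26 (1987), 143--151.

\bibitem[Ro]{Ro} I.~Rosu, Equivariant elliptic cohomology and rigidity,
\emph{Amer. J. Math.} 123 (2001), 647--677.

\bibitem[Sta]{Sta} R.~P.~Stanley, Hilbert functions of graded algebras,
\emph{Adv. Math.} 28 (1978), 57--83.

\bibitem[Sto]{St} R.~E.~Stong, \emph{Notes on Cobordism Theory}, Princeton University
Press, 1968.

\bibitem[To]{To} B.~Totaro, Chern numbers for singular varieties and elliptic homology,
\emph{Ann. of Math.} 151 (2000), 757--791.

\bibitem[WW]{WW} E.~T.~Whittaker and G.~N.~Watson, \emph{A Course of Modern Analysis},
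4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
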